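\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ci}{\mathfrak{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\Mr}{(\mathcal{M})}
\newcommand{\Ma}{|\mathcal{M}|}
\newcommand{\Va}{|\mathcal{V}|}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Moments of derivatives of characteristic polynomials\\ for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We compute the joint moments of a characteristic polynomial and its derivative in the circular $\beta$-ensemble, for every $\beta>0$ and every pair of complex exponents for which they exist. The renormalized moments converge on that whole domain. Both the finite-size moments and their limits are integral transforms of an explicit series over pairs of partitions. Dehaye's sum over single partitions, which treats integer exponents at $\beta=2$, is the first layer of this series, and we obtain the other layers from it by taking residues.

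\medskip
\noindent\textbf{R\'esum\'e.}
Nous calculons les moments joints d'un polyn\^ome caract\'eristique et de sa d\'eriv\'ee dans l'ensemble $\beta$-circulaire, pour tout $\beta>0$ et tous les exposants complexes admissibles. Les moments renormalis\'es convergent sur tout ce domaine et s'expriment au moyen d'une s\'erie explicite index\'ee par des couples de partitions.
\end{abstract}

\section{Introduction}

Fix $\beta>0$ and put $\gamma=\beta/2$. Brackets $\avg{\cdot}$ denote averages over angles $\theta_1,\dots,\theta_N$ with density proportional to $\prod_{i<j}|e^{\ci\theta_i}-e^{\ci\theta_j}|^\beta$. For $\beta=2$ these are the eigenangles of a Haar unitary matrix. The characteristic polynomial and its real version are
\[
Z(\theta)=\prod_{j=1}^N\bigl(1-e^{\ci(\theta_j-\theta)}\bigr),\qquad
V(\theta)=e^{\ci N(\theta+\pi)/2-\ci\sum_j\theta_j/2}\,Z(\theta).
\]
With $x_j=\cot(\theta_j/2)$ and $X=-\frac1{2N}\sum_jx_j$, we have $V'(0)/V(0)=NX$ and $\ci Z'(0)/Z(0)=N(\frac12+\ci X)$. For complex $k$ and $r$ we study
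\begin{align*}
\Mr_N(2k,r)&=\avg{|Z(0)|^{2k}\bigl(\ci Z'(0)/Z(0)\bigr)^r},\\
\Ma_N(2k,r)&=\avg{|Z(0)|^{2k}\,|Z'(0)/Z(0)|^r},\\
\Va_N(2k,r)&=\avg{|V(0)|^{2k}\,|V'(0)/V(0)|^r}.
\end{align*}
This is Dehaye's notation \cite{De1,De2}, except that a factor $\ci^r$ is absorbed into $\Mr_N$, where the principal branch is used. The letter $\F$ stands for any of the three symbols. We first determine when the averages exist. Put
\[
\kappa_m=2k+1+\gamma(m-1),\qquad \rho_m=m\kappa_m .
\]

\begin{lemma}\label{domain}
The average $\F_N(2k,r)$ converges absolutely for every $N$ if and only if $(k,r)$ lies in the open convex set $\Omega$ given by
\begin{align*}
&-1<\Re r<\Re\rho_m\ \ (m\ge1) &&\text{for }\Va,\\
&\Re r<\Re\rho_m\ \ (m\ge1),\quad \Re\rho_m>-1\ \ (m\ge2) &&\text{for }\Mr\text{ and }\Ma.
\end{align*}
\end{lemma}

\begin{proof}
We may take $k,r$ real. Write $\Delta$ for the Vandermonde product. The ensemble weighted by $|Z(0)|^{2k}$ is a constant multiple of
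\begin{equation}\label{cauchy}
\prod_j(1+x_j^2)^{-k-1-\gamma(N-1)}\,|\Delta(x)|^\beta\,\ud x .
\end{equation}
By symmetry it suffices to sum over the boxes $T_j\le1+|x_j|<2T_j$, where $T_1\ge\dots\ge T_N\ge T_{N+1}=1$ are powers of $2$. Put $R_m=T_m/T_{m+1}$. On such a box the density is $O(\prod_j T_j^{-2k-2-\beta(j-1)})$, and this bound times the volume is $O(\prod_m R_m^{-\rho_m})$.

Integrate first in $x_1$. If $r>-1$, the means over the box of $|X|^r$ and of $|\frac12+\ci X|^r$ are $O(T_1^r)$. If $r\le-1$, the second mean is $O(T_1^r)$ when $R_1\ge8N$, and $O(T_1^{-1}\log 2T_1)$ otherwise. As $T_1=\prod R_m$, the sum over boxes converges on $\Omega$.

Conversely, take $m$ of the $x_j$ of size $T$ and at mutual distances of order $T$, and keep the others bounded and separated. This region has mass of order $T^{-\rho_m}$. We have $|X|\asymp T$ on a positive proportion of it and, if $m\ge2$, $|X|\le1$ on a proportion of order $1/T$. Finally, $|X|^r$ is not locally integrable for $r\le-1$. So each inequality is necessary.
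\end{proof}

For $\beta=2$ the conditions read $-1<\Re r<2\Re k+1$ for $\Va$, and $\Re k>-\frac54$, $\Re r<2\Re k+1$ for the other two. Our main concern is the limit
\begin{equation}\label{limit}
\F(2k,r)=\lim_{N\to\infty}N^{-k^2/\gamma-r}\,\F_N(2k,r).
\end{equation}
For $\beta=2$ it is the random matrix factor in Hughes' conjectures \cite{Hu} on the joint moments of the Riemann zeta function, or of Hardy's function, and its derivative.

Hughes and Dehaye \cite{Hu,De1,De2} evaluated \eqref{limit} for $\beta=2$ and integer exponents. The formula of \cite{De2} is a sum over the partitions of $r$, valid for integers $0\le r\le2k$. Winn \cite{Wi} treated $\Va$ for odd $r$, and Assiotis, Bedert, Gunes and Soor \cite{ABGS} for integer $k$ and complex $r$. Formulas for general $\beta$ and integer $r$ are due to Forrester \cite{Fo} and to Assiotis, Gunes and Soor \cite{AGS}.

For non-integer exponents, Assiotis, Keating and Warren \cite{AKW} proved that $\Va(2k,r)$ exists when $\beta=2$, $k>-\frac12$ and $0\le r<2k+1$. This was extended to general $\beta$, for a smaller range of real $k$, in \cite{AGS}, and to $\Ma$ and higher derivatives with positive exponents, at $\beta=2$, in \cite{AGKW}. In those works the limit is a moment of a limiting random variable. The closest result to ours is that of Bothner and Wei \cite{BW} (see also \cite{BW2}). For $\beta=2$, real $k>-\frac12$ and $0\le\Re r<2k+1$, they express $\Va(2k,r)$ as an integral involving a Painlev\'e III$'$ transcendent defined by a Riemann--Hilbert problem. Convergence for $\Re r<0$ is left open in \cite{ABGS,BW}, and the range $k\le-\frac12$ is raised in \cite[Remark 2.9]{AKW}.

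We treat all $\beta$ and all of $\Omega$, with an explicit formula. Attach to $\Mr$, $\Va$ and $\Ma$, in this order, the kernels
\begin{equation}\label{kernels}
w_r(t)=\frac{t^{-r-1}e^{-t}}{\Gamma(-r)},\qquad
\frac{t^{-r-1}e^{-t/2}}{\Gamma(-r)\cos\frac{\pi r}2},\qquad
\frac{2\,t^{-(r+1)/2}K_{(r+1)/2}(t/2)\,e^{-t/2}}{\sqrt\pi\,\Gamma(-r/2)},
\end{equation}
where $K_\nu$ is the modified Bessel function. The rest of the notation is explained in Section~\ref{defs}. All non-real $k$ and almost all real $k$ are \emph{generic}; for $\beta=2$ the word means $2k\notin\Z$.

\begin{thm}\label{main}
Let $\beta>0$ and let $\F$ be $\Mr$, $\Ma$ or $\Va$.
\begin{enumerate}
\item The limit \eqref{limit} exists locally uniformly on $\Omega$, and is holomorphic there. The limits $\Ma(2k,r)$ and $\Va(2k,r)$ are strictly positive at the real points of $\Omega$.
\item For generic $k$ and $t>0$, the series
\begin{multline}\label{Psi}
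\Psi(k,t)=M(k)\sum_{m\ge0}D_m\sum_{\substack{\lambda,\mu\\ l(\mu)\le m}}(\gamma t)^{\rho_m+|\lambda|+|\mu|}\\
\times\frac{[(-k-\gamma m)\up\lambda]\,[(-\kappa_m)\up\lambda]\,[(\kappa_m-k)\up\mu]\,[(\gamma m)\up\mu]}
{H_\lambda H_\mu\,h_{\lambda\mu}(\kappa_m+\gamma m+1)\,h_{\lambda\mu}(\kappa_m+\gamma m+\gamma)}
\end{multline}
converges absolutely. Its sum extends to an entire function of $k$, and is $O(e^{\varepsilon t})$ as $t\to\infty$ for every $\varepsilon>0$. For $(k,r)\in\Omega$ with $k$ generic and $r\notin\Z$,
\begin{equation}\label{formula}
\F(2k,r)=\fp\int_0^\infty w_r(t)\,\Psi(k,t)\,\ud t .
\end{equation}
\item At the same points and for every $N$, the right-hand side of \eqref{formula} equals $N^{-k^2/\gamma-r}\F_N(2k,r)$ when $\Psi$ is replaced by the series $\Psi_N$ of \eqref{PsiN}.
\end{enumerate}
\end{thm}

The excluded points of $\Omega$ follow by continuity, and Section~\ref{props} turns \eqref{formula} into an iterated series for $\Mr$ and $\Va$. As an example, for Haar unitary matrices $\avg{|Z'(0)|^{2k}}$ is asymptotic to a positive multiple of $N^{k^2+2k}$ for all $k>-\frac54$, which is exactly the range in which it is finite.

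We now describe the method. Following Winn and Forrester, we write the Fourier transform of $X$ as a Laguerre integral, which satisfies a linear differential equation of order $N+1$. One solution is the generating series of Dehaye's sum. It has poles in $k$, and its residues yield the other $N$ solutions. In effect these are sums over ``partitions'' whose first $m$ rows have the non-integer lengths $\kappa_m+\mu_i$. A bound on the terms, uniform in $N$, then allows us to pass to the limit. The maximum principle in $k$ deals with the non-generic values and with large $t$.

The summands of \eqref{Psi} are of Nekrasov's type \cite{Ne}. Their link with $\beta$-ensembles is a familiar theme in physics \cite{MMS}, and reading off one conformal block from the residues of another goes back to Zamolodchikov \cite{Za}. For $\beta=2$, \eqref{Psi} has the shape of the Painlev\'e III expansions of Gamayun, Iorgov and Lisovyy \cite{GIL}, as the differential equation of \cite{ABGS} leads one to expect. General convergence theorems for such sums can be found in \cite{ILT,LF}. We use none of these results, and we need bounds that are uniform in $m$ and $N$.

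Section~\ref{defs} fixes the notation, and Section~\ref{bounds} bounds the summands. The Laguerre integral is expanded in Section~\ref{laguerre}, and Theorem~\ref{main} is proved in Section~\ref{proofsec}. Section~\ref{props} derives properties of the limits, among them a conjecture of \cite{ABGS}. Section~\ref{further} lists what remains open.

\section{Definitions}\label{defs}

A partition $\lambda$ has size $|\lambda|$, length $l(\lambda)$ and conjugate $\lambda^t$, and $\langle q^m\rangle$ is the rectangle with $m$ rows of length $q$. The content product and the hook products are
\begin{gather*}
x\up\lambda=\prod_{(i,j)\in\lambda}\bigl(x+j-1-\gamma(i-1)\bigr),\\
h_\lambda(\epsilon)=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+\gamma(\lambda^t_j-i)+\epsilon\bigr),\qquad H_\lambda=h_\lambda(1)\,h_\lambda(\gamma).
\end{gather*}
For $\beta=2$, $H_\lambda$ is the square of the usual hook number. The \emph{mixed hook product} of two partitions is
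\[
h_{\lambda\mu}(x)=\prod_{(i,j)\in\mu}\bigl(x+\mu_i-j+\gamma(\lambda^t_j-i)\bigr)\prod_{(i,j)\in\lambda}\bigl(x-\lambda_i+j-1-\gamma(\mu^t_j-i+1)\bigr).
\]
It arises through the following form of a standard identity (compare \cite{NY}).

\begin{lemma}\label{hook}
If $l(\mu)\le m$ and $\lambda_1,\mu_1\le q$, then
\[
\prod_{i=1}^m\prod_{j=1}^q\frac{x+\mu_i-j+\gamma(\lambda^t_j-i)}{x-j-\gamma i}
=\frac{(-1)^{|\lambda|}\,h_{\lambda\mu}(x)}{[(1+\gamma m-x)\up\lambda]\,[(x-q-\gamma)\up\mu]} .
\]
\end{lemma}

\begin{proof}
Cancel from both numerators the factors indexed by the boxes of $\mu$. For $\lambda=\emptyset$, what is left telescopes along each row. Now add a box $(u,v)$ to $\lambda$, and put $y=x-v+\gamma(u-1)$ and $\mu^t_0=m$. Only column $v$ changes on the left. Grouping its rows according to the value $j=\mu_i<v$, we see that the left side is multiplied by
\[
\prod_{\mu^t_v<i\le m}\frac{y+\mu_i-\gamma(i-1)}{y+\mu_i-\gamma i}=\prod_{j=0}^{v-1}\frac{y+j-\gamma\mu^t_{j+1}}{y+j-\gamma\mu^t_j}.
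\]
On the right, the factors from row $u$ of $\lambda$ change from $\prod_{j=1}^{v-1}(y+j-\gamma\mu^t_j)$ to $\prod_{j=0}^{v-1}(y+j-\gamma\mu^t_{j+1})$, and there is a new denominator $y-\gamma m$. The multiplier is the same.
\end{proof}

We need the summands with two parameters $a,b$. \emph{In Theorem~\ref{main}, and whenever $k$ appears, $a=b=k$.} Put $\kappa_m=a+b+1+\gamma(m-1)$ and $\rho_m=m\kappa_m$. The letter $\tau$ denotes a triple $(m,\lambda,\mu)$ with $l(\mu)\le m$, and
\begin{align*}
\sigma_\tau&=\rho_m+|\lambda|+|\mu|,\qquad E=E_\tau=\gamma m^2+|\lambda|+|\mu|,\\
B_\tau&=\frac{[(-b-\gamma m)\up\lambda]\,[(-\kappa_m)\up\lambda]\,[(\kappa_m-b)\up\mu]\,[(\gamma m)\up\mu]}
{H_\lambda H_\mu\,h_{\lambda\mu}(\kappa_m+\gamma m+1)\,h_{\lambda\mu}(\kappa_m+\gamma m+\gamma)},\\
D_m&=\prod_{j=0}^{m-1}\frac{\Gamma(\gamma(j+1))\,\Gamma(a+1+\gamma j)\,\Gamma(-\kappa_m-\gamma j)}{\Gamma(-b-\gamma j)\,\Gamma(a+b+1+\gamma j)\,\Gamma(a+b+1+\gamma(m+j))},\\
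P_{N,\tau}&=[\gamma(N-m)\up\lambda]\,[(\gamma N+\kappa_m)\up\mu],\qquad
Q_{N,m}=\prod_{j=0}^{m-1}\frac{\Gamma(a+b+1+\gamma(N+j))}{\Gamma(\gamma(N-j))}.
\end{align*}
Sums that involve $N$ are restricted to $m\le N$ and $l(\lambda)\le N-m$, since $Q_{N,m}P_{N,\tau}$ vanishes otherwise. For $m=0$ the summand simplifies to
\begin{equation}\label{W}
W(\lambda):=B_{(0,\lambda,\emptyset)}P_{N,(0,\lambda,\emptyset)}=\frac{[(-b)\up\lambda]\,[\gamma N\up\lambda]}{H_\lambda\,[(-a-b)\up\lambda]} .
\end{equation}

The moments without derivative are known \cite{KS}:
\[
M_N(k)=\avg{|Z(0)|^{2k}}=\prod_{j=0}^{N-1}\frac{\Gamma(1+\gamma j)\,\Gamma(2k+1+\gamma j)}{\Gamma(k+1+\gamma j)^2},\qquad
M(k)=\lim_{N\to\infty}\frac{M_N(k)}{N^{k^2/\gamma}} .
\]
The $j$-th factor is $1+k^2/(\gamma j)+O(j^{-2})$, so the limit is locally uniform away from the poles, and $M(k)>0$ for $k>-\frac12$. For $\beta=2$, $M(k)=G(k+1)^2/G(2k+1)$, with $G$ the Barnes function. The series \eqref{Psi} is $\sum_\tau A_\tau t^{\sigma_\tau}$ with $A_\tau=M(k)D_mB_\tau\gamma^{\sigma_\tau}$. Its finite-size version is
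\begin{equation}\label{PsiN}
\Psi_N(k,t)=\sum_\tau A_{N,\tau}t^{\sigma_\tau},\qquad A_{N,\tau}=N^{-k^2/\gamma-\sigma_\tau}M_N(k)\,D_mQ_{N,m}B_\tau P_{N,\tau}.
\end{equation}

A compact set $\K\subset\mathbb C$ is \emph{generic} if there are $c,p>0$ such that
\[
|2k+i+\gamma j|\ge c\,(1+|j|)^{-p}\qquad(k\in\K,\ i,j\in\Z),
\]
and $k$ is generic if $\{k\}$ is. Almost every real $k$ is generic, by the Borel--Cantelli lemma. A vertical segment through a generic real point is generic. Hence every complex number is surrounded by generic rectangular contours, both arbitrarily small and arbitrarily large.

Finally, for $r\notin\Z$ each kernel in \eqref{kernels} has the form $\sum_{n\ge0}(u_nt^{n-r-1}+v_nt^n)$. The two power series are entire in $t$ and holomorphic in $r$, and the $v_n$ occur only for $\Ma$. The finite part in \eqref{formula} is Hadamard's:
\begin{equation}\label{fp}
\fp\int_0^\infty w_r\Psi\,\ud t=\sum_\tau A_\tau\sum_{n\ge0}\Bigl(\frac{u_n}{\sigma_\tau+n-r}+\frac{v_n}{\sigma_\tau+n+1}\Bigr)+\int_1^\infty w_r\Psi\,\ud t .
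\end{equation}
No denominator vanishes if $(k,r)\in\Omega$, $k$ is generic and $r\notin\Z$. Indeed, $\sigma_\tau$ is a non-negative integer for $m=0$. For $m\ge1$ the denominators have positive real part, except possibly $\sigma_\tau+n+1$ for $m=1$, which lies in $2k+\Z$. The inner sums are therefore bounded uniformly in $\tau$ on compact sets of such points.

\section{Bounds on the Summands}\label{bounds}

Let the parameters range over a compact set $\K$. We write $U\preceq U'$ if $|U|\le C_\K C^{E}|U'|$, where neither constant depends on $\tau$ or $N$, and \emph{$C$ depends on $\beta$ only}. In particular $\exp(O_\K(\sqrt E\log(E+2)))\preceq1$.

\begin{lemma}\label{boxes}
Let $\K$ be a compact set of pairs $(a,b)$. Suppose that, for the triples considered, every linear factor of the mixed hook products in $B_\tau$ has modulus at least $c\,(E+2)^{-p}$ on $\K$, with $c,p>0$ fixed. Then
\[
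N^{-|\lambda|-|\mu|}B_\tau P_{N,\tau}\preceq\frac1{|\lambda|!\,|\mu|!}.
\]
The constants can be taken locally uniform in $\beta$.
\end{lemma}

\begin{proof}
Let $\nu$ be $\lambda$ or $\mu$, of size $n\ge1$ and with $d$ diagonal boxes. Then $d\le\sqrt n$ and $d\le N$. Cut $\nu$ into $2d$ strips: the parts of the rows on or above the diagonal, and the parts of the columns below it. Let $\Pi$ be the product of the factorials of their lengths. The multinomial theorem gives
\begin{equation}\label{multi}
n!\le(2d)^n\,\Pi .
\end{equation}

\emph{Numerators.} For an integer $y\ge0$, the product of $y+i+j$ over a strip of length $\ell$ is at most $\ell!\binom{y+2d+\ell}{\ell}$. Hence
\[
\prod_{(i,j)\in\nu}(y+i+j)\le2^{\,n+2d(y+2d)}\,\Pi .
\]
The two content products over $\nu$ in $B_\tau$ have arguments of modulus at most $\gamma m+O_\K(1)$. Taking $y=m+O_\K(1)$ shows that each is $\preceq\Pi$. A factor of $P_{N,\tau}$, divided by $N$, is at most
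\[
C\,\frac{N+y+i+j}N\le C\,\frac{d+y+i+j}d,\qquad y=O_\K(1).
\]
So these factors contribute $\preceq d^{-n}\Pi$.

\emph{Denominators.} Four products over the boxes of $\nu$ occur: $h_\nu(1)$, $h_\nu(\gamma)$, and one from each mixed hook product. In each of them, the real parts of the factors are monotone along a strip, with steps at least $g=\min(1,\gamma)$. Order the factors of a strip by the absolute value of their real parts. The $i$-th has modulus at least $g(i-1)/2$, which is at least $gi/4$ for $i\ge2$. The first has modulus at least $\delta=\min(g,c(E+2)^{-p})$. The strip thus contributes at least $\delta(g/4)^\ell\ell!$. As $\delta^{-2d}\preceq1$, the reciprocal of each of the four products is $\preceq1/\Pi$.

Altogether $\nu$ contributes $\preceq1/(d^n\Pi)$, and \eqref{multi} finishes the proof.
\end{proof}

\begin{prop}\label{dom}
On a generic compact set $\K$ we have $A_{N,\tau}\to A_\tau$ uniformly, for each $\tau$. There is a constant $s_0\ge1$, depending only on $\beta$, such that
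\begin{equation}\label{type}
|A_{N,\tau}t^{\sigma_\tau}|,\ |A_\tau t^{\sigma_\tau}|\ \le\ C_\K\,2^{-E}e^{s_0t}\qquad(k\in\K,\ t\ge1).
\end{equation}
\end{prop}

\begin{proof}
The convergence holds because $N^{-\sigma_\tau}Q_{N,m}P_{N,\tau}\to\gamma^{\sigma_\tau}$. The linear factors of the mixed hook products have the form $2k+i+\gamma j$ with $|j|=O(E+1)$, so Lemma~\ref{boxes} applies.

For $0\le j<m\le N$ we have
\[
|\Gamma(2k+1+\gamma(N+j))|\le C_\K N^{2\Re k+1}\,\Gamma(\gamma(N+j)),\qquad
\frac{\Gamma(\gamma(N+j))}{\Gamma(\gamma(N-j))}\le(2\gamma N)^{2\gamma j},
\]
the second because $\Gamma'(x)/\Gamma(x)\le\log x$. Since $\rho_m=\sum_{j<m}(2k+1+2\gamma j)$, this gives $N^{-\rho_m}Q_{N,m}\preceq1$.

In $D_m$, apply the reflection formula to $\Gamma(-\kappa_m-\gamma j)$ and $\Gamma(-k-\gamma j)$. Genericity bounds the resulting reciprocal sine by a power of $m+1$. By Stirling's formula, the $j$-th factor of $D_m$ is then at most $e^{O(m)+O_\K(\log(m+1))}$ times $m$ raised to the power
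\[
\gamma\bigl(j+j-(m+j)+j-j-(m+j)\bigr)=-2\gamma m .
\]
So $D_m\preceq1/\Gamma(1+\gamma m^2)$. Combining the three estimates, $A_{N,\tau}\preceq1/\Gamma(1+E)$.

Now $\Re\sigma_\tau\le E':=E+O_\K(\sqrt E)$ with $E'\ge E$, and $\Gamma(1+E')\preceq\Gamma(1+E)$. The inequality $x^{E'}\le e^x\,\Gamma(1+E')$ at $x=s_0t$ gives $|A_{N,\tau}t^{\sigma_\tau}|\le C_\K(C/s_0)^Ee^{s_0t}$ for $s_0,t\ge1$. Take $s_0=2C$, with $C\ge1$. The bound for $A_\tau$ follows by letting $N\to\infty$.
\end{proof}

Note that $\sum_\tau2^{-E}<\infty$, and that $\Re\sigma_\tau$ is bounded below on $\K$. So the series $\Psi_N$ and $\Psi$ converge absolutely for all $t>0$.

\section{Laguerre Integrals and Pairs of Partitions}\label{laguerre}

For $\Re a>-1$, $b\in\mathbb C$ and $t>0$, let
\[
I_N(a,b;t)=\int_{\mathbb R_+^N}\prod_{j}y_j^a(y_j+t)^be^{-y_j}\,|\Delta(y)|^\beta\,\ud y .
\]
We use two forms of Selberg's integral \cite[Chapter 4]{FoB}. With $g_n=n!\prod_{j=1}^n\Gamma(\gamma j)/\Gamma(\gamma)$,
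\begin{gather*}
L_n(c):=\int_{\mathbb R_+^n}\prod_j y_j^ce^{-y_j}\,|\Delta(y)|^\beta\,\ud y=g_n\prod_{j=0}^{n-1}\Gamma(c+1+\gamma j),\\
S_m:=\int_{\mathbb R_+^m}\prod_j u_j^a(1+u_j)^b\,|\Delta(u)|^\beta\,\ud u=g_m\prod_{j=0}^{m-1}\frac{\Gamma(a+1+\gamma j)\,\Gamma(-\kappa_m-\gamma j)}{\Gamma(-b-\gamma j)} .
\end{gather*}
They converge for $c>-1$, and for $a>-1$, $a+b<-1-\beta(m-1)$, respectively. Let $\mathcal U$ be the connected open set where $\Re a>-1$ and $a+b+\gamma j\notin\Z$ for all integers $-1\le j\le2N$. On $\mathcal U$, no denominator vanishes in
\[
f_m(t)=\sum_{\lambda,\mu}B_\tau P_{N,\tau}\,t^{\sigma_\tau}=t^{\rho_m}(1+O(t)),\qquad0\le m\le N .
\]
By Lemma~\ref{boxes}, these series converge for $t>0$ and are holomorphic on $\mathcal U$.

\begin{prop}\label{expansion}
On $\mathcal U$ we have $\displaystyle I_N(a,b;t)=L_N(a+b)\sum_{m=0}^ND_mQ_{N,m}\,f_m(t)$.
\end{prop}

\begin{proof}
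For non-real $a+b$ both sides are continuous in $\gamma$, and both are holomorphic on $\mathcal U$. We may thus assume that $\gamma$ is irrational.

\emph{Step 1: a differential equation.} This is Aomoto's integration by parts (see \cite[Chapter 4]{FoB}). Put $\omega=\prod u_j^a(1+u_j)^be^{-tu_j}|\Delta(u)|^\beta$ and $J_p=\int_{\mathbb R_+^N}\mathfrak e_p\,\omega\,\ud u$, where $\mathfrak e_0,\dots,\mathfrak e_N$ are the elementary symmetric polynomials. Then $I_N=t^{\rho_N}J_0$ and $J_p'=-\int\mathfrak e_1\mathfrak e_p\,\omega$. Let $\phi_i$ be $\mathfrak e_{p-1}$ in the variables other than $u_i$, so that $\mathfrak e_1\mathfrak e_p=(p+1)\mathfrak e_{p+1}+\sum_iu_i^2\phi_i$. The identity $\sum_i\int\partial_i[u_i(1+u_i)\phi_i\,\omega]=0$ says that $t\int\sum_iu_i^2\phi_i\,\omega$ is the integral against $\omega$ of
\[
\sum_i\bigl[(a+1)(1+u_i)+(b+1-t)u_i\bigr]\phi_i+\beta\sum_{i<j}\frac{u_i(1+u_i)\phi_i-u_j(1+u_j)\phi_j}{u_i-u_j}.
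\]
This polynomial is symmetric and has degree at most one in each variable, so it is a combination of $\mathfrak e_0,\dots,\mathfrak e_N$. Hence $t\partial_t$ preserves the $\mathbb C[t,a,b]$-span of the $N+1$ functions $t^{\rho_N}J_p$. It follows that there is a non-zero operator
\[
\mathcal L=\sum_{i=0}^{N+1}p_i(t,a,b)\,(t\partial_t)^i,\qquad p_i\in\mathbb C[t,a,b],
\]
with $\mathcal LI_N=0$.

\emph{Step 2: $\mathcal Lf_0=0$.} We recall three facts about the monic Jack polynomials $\mathfrak P_\nu$ of parameter $1/\gamma$ \cite[Chapters 12 and 13]{FoB}:
\begin{gather*}
\prod_j(1-z_j)^b=\sum_\nu\frac{(-b)\up\nu}{h_\nu(1)}\,\mathfrak P_\nu(z),\qquad
\mathfrak P_\nu(1,\dots,1)=\frac{\gamma N\up\nu}{h_\nu(\gamma)},\\
\int_{\mathbb R_+^N}\mathfrak P_\nu(y)\prod_j y_j^ae^{-y_j}|\Delta(y)|^\beta\,\ud y=g_N\,\mathfrak P_\nu(1,\dots,1)\prod_{j=1}^N\Gamma(a+1+\gamma(N-j)+\nu_j).
\end{gather*}
Let $b$ be a positive integer and let $a$ be non-real. Expand $\prod(1+t/y_j)^b$ by the first formula; only $\nu$ with $\nu_1\le b$ occur. Now $\mathfrak P_\nu(1/y)\prod y_j^b$ is the Jack polynomial of the complement of $\nu$ in $\langle b^N\rangle$, so the other two formulas give
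\[
I_N(a,b;t)=L_N(a+b)\sum_\nu W(\nu)\,t^{|\nu|}=L_N(a+b)f_0(t),
\]
with $W$ as in \eqref{W}. The Taylor coefficients of $\mathcal Lf_0$ are rational in $(a,b)$ and vanish at all these points. They therefore vanish identically.

\emph{Step 3: $\mathcal Lf_m=0$ for $1\le m\le N$.} Let $q$ be a positive integer. The box $(m,q)$ contributes the factor $q-\kappa_m$ to $(-a-b)\up\nu$. Since $\gamma$ is irrational, no other box does. Multiply $\mathcal Lf_0=0$ by $q-\kappa_m$, and specialize to $\kappa_m=q$ with $b$ non-real. Only the partitions $\nu\supseteq\langle q^m\rangle$ survive, and the coefficient of $\langle q^m\rangle$ itself is non-zero. Those of size at most $mq+q$ are exactly the
\[
\nu=(q+\mu_1,\dots,q+\mu_m,\lambda_1,\lambda_2,\dots),\qquad l(\mu)\le m,\quad|\lambda|+|\mu|\le q .
\]
For such a partition,
\begin{gather*}
x\up\nu=[x\up\langle q^m\rangle]\,[(x+q)\up\mu]\,[(x-\gamma m)\up\lambda],\\
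\frac{h_\nu(\epsilon)}{h_{\langle q^m\rangle}(\epsilon)}=h_\lambda(\epsilon)\,h_\mu(\epsilon)\,\frac{(-1)^{|\lambda|}\,h_{\lambda\mu}(q+\gamma m+\epsilon)}{[(1-q-\epsilon)\up\lambda]\,[(\gamma(m-1)+\epsilon)\up\mu]},
\end{gather*}
where the second line is Lemma~\ref{hook} at $x=q+\gamma m+\epsilon$. At $\kappa_m=q$ we have $q-a-b=\gamma(m-1)+1$ and $-a-b-\gamma m=1-q-\gamma$. So the two content products coming from $(-a-b)\up\nu$ cancel against two of those coming from the hooks, and we are left with
\[
W(\nu)/W(\langle q^m\rangle)=B_\tau P_{N,\tau},\qquad\tau=(m,\lambda,\mu).
\]
The specialized series is thus a non-zero multiple of $f_m+O(t^{\rho_m+q+1})$. Consequently the coefficient of $t^{\rho_m+n}$ in $\mathcal Lf_m$ vanishes when $\kappa_m$ is a large integer and $b$ is non-real. This coefficient is rational in $(\kappa_m,b)$, so it is zero.

\emph{Step 4: the constants.} On $\mathcal U$ the exponents $\rho_0,\dots,\rho_N$ are distinct, so $f_0,\dots,f_N$ are linearly independent. The Wronskian of $I_N,f_0,\dots,f_N$ vanishes at all $(a,b)$ where $\mathcal L\ne0$, hence everywhere on $\mathcal U$. Therefore $I_N=\sum c_mf_m$, and Cramer's rule shows that the $c_m$ are holomorphic on $\mathcal U$.

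It suffices to find $c_m$ for real $(a,b)\in\mathcal U$ with
\[
-1-\beta m<a+b<-1-\beta(m-1).
\]
There $\rho_m$ is the smallest exponent, because $\rho_j-\rho_{j-1}=a+b+1+\beta(j-1)$. So $c_m=\lim_{t\to0}t^{-\rho_m}I_N$. In $I_N$, substitute $y_i=tu_i$ for the $m$ smallest variables. For the others use $y_j-tu_i\le y_j$ and $(y_j+t)^b\le y_j^b+(y_j+1)^b$, valid for $t\le1$. Dominated convergence gives
\[
c_m=\binom Nm\,S_m\,L_{N-m}(a+b+\beta m)=L_N(a+b)\,D_mQ_{N,m}.\qedhere
\]
\end{proof}

The link with the circular ensemble is the next lemma. Its identity is Winn's for $\beta=2$ \cite{Wi}, and $\beta$-analogues appear in \cite{Fo}. We include a short proof.

\begin{lemma}\label{fourier}
For $t>0$, $\Psi_N(k,t)$ extends to an entire function of $k$. For $\Re k>-\frac12$,
\begin{equation}\label{winn}
N^{-k^2/\gamma}e^{t/2}\avg{|Z(0)|^{2k}e^{\pm\ci tX}}=N^{-k^2/\gamma}M_N(k)\,\frac{I_N(k,k;t/N)}{L_N(2k)}=\Psi_N(k,t).
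\end{equation}
\end{lemma}

\begin{proof}
We use the following facts about the Dunkl transform of type $A_{N-1}$ with weight $|\Delta|^\beta$.
\begin{itemize}
\item It is an isometry of $L^2(|\Delta|^\beta\ud y)$ \cite{dJ}.
\item It turns translation by $(u,\dots,u)$ into multiplication by $e^{\ci u\sum x_j}$ \cite[Section 3]{Ro}.
\item For $k>-1$, it maps $f(y)=\prod y_j^ke^{-y_j}\mathbf 1_{y_j>0}$ to a constant multiple of $\prod(1+\ci x_j)^{-k-1-\gamma(N-1)}$ \cite[Section 5]{Ro}.
\end{itemize}
Let $k>-\frac12$ and $u=t/2N$. By \eqref{cauchy} and these facts, the average in \eqref{winn} is proportional, as a function of $t$, to $\int f(y)f(y+(u,\dots,u))|\Delta(y)|^\beta\ud y$. This in turn is proportional to $e^{-t/2}I_N(k,k;t/N)$. Letting $t\to0$ fixes the constant. The first equality follows, and extends to $\Re k>-\frac12$ by analyticity. The second is Proposition~\ref{expansion}.

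The measures $\prod_{j=0}^{N-1}\Gamma(a+1+\gamma j)^{-1}\prod y_j^a\,|\Delta(y)|^\beta\ud y$ on $\mathbb R_+^N$ extend to an entire family of tempered distributions supported in the closed orthant \cite[Section 5]{Ro}. Hence $I_N(a,b;t)/\prod_j\Gamma(a+1+\gamma j)$ is entire in $(a,b)$. Since $M_N(k)/L_N(2k)$ is a constant multiple of $\prod_j\Gamma(k+1+\gamma j)^{-2}$, the middle member of \eqref{winn} is entire. It agrees with the series $\Psi_N$ for non-real $k$ by analytic continuation, and for generic real $k$ by continuity along vertical segments.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

\begin{proof}
\emph{Step 1: the function $\Psi$.} By Proposition~\ref{dom} and dominated convergence, $\Psi_N\to\Psi$ uniformly for $k$ on a generic contour and $t$ in a compact subset of $(0,\infty)$. The $\Psi_N$ are entire in $k$. By the maximum principle they converge locally uniformly for all $k$, to an entire extension of $\Psi$.

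We claim that for every compact $\K\subset\mathbb C$ and every $\varepsilon>0$,
\begin{equation}\label{subexp}
|\Psi_N(k,t)|\le C_{\K,\varepsilon}\,e^{\varepsilon t}\qquad(k\in\K,\ t\ge1,\ N\ge1).
\end{equation}
On the segment $J=[-\frac14,0]$ we have $0<I_N(k,k;t)\le L_N(2k)$. By \eqref{winn}, $|\Psi_N|\le C_J$ there, uniformly in $N$ and $t$. On a generic contour $\mathcal C$ surrounding $J$ and $\K$, \eqref{type} gives $|\Psi_N|\le C_{\mathcal C}e^{s_0t}$. We may take $C_J,C_{\mathcal C}\ge1$. Let $\mathfrak g$ be the Green function of $\mathbb C\setminus J$ with pole at infinity. As $\log|\Psi_N(\cdot,t)|$ is subharmonic, inside $\mathcal C$ we have
\[
\log|\Psi_N(k,t)|\le\log C_J+\frac{\mathfrak g(k)}{\min_{\mathcal C}\mathfrak g}\,\bigl(s_0t+\log C_{\mathcal C}\bigr).
\]
The constant $s_0$ does not depend on $\mathcal C$, while $\min_{\mathcal C}\mathfrak g\to\infty$ as $\mathcal C$ grows. This proves \eqref{subexp}, and the same bound for $\Psi$.

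\emph{Step 2: finite $N$.} Put $F_N=N^{-k^2/\gamma-r}\F_N(2k,r)$, which is holomorphic on $\Omega$ by Lemma~\ref{domain}. For $\Re r<0$ and $\eta>0$ we have the classical integrals
\begin{align*}
(\eta+\ci X)^r&=\frac1{\Gamma(-r)}\int_0^\infty t^{-r-1}e^{-\eta t-\ci tX}\,\ud t,\\
(\tfrac14+X^2)^{r/2}&=\frac2{\sqrt\pi\,\Gamma(-r/2)}\int_0^\infty t^{-(r+1)/2}K_{(r+1)/2}(t/2)\cos(tX)\,\ud t .
\end{align*}
Let $\Re k>-\frac12$ and $-1<\Re r<0$. Average these identities against $|Z(0)|^{2k}$ and use \eqref{winn}. For $\Mr$ take $\eta=\frac12$. For $\Va$ let $\eta\to0$ in
\[
\tfrac12\bigl[(\eta+\ci X)^r+(\eta-\ci X)^r\bigr]\longrightarrow\cos\tfrac{\pi r}2\,|X|^r ,
\]
which is legitimate by Lemma~\ref{domain} and \eqref{subexp}. In all three cases,
\[
F_N=\int_0^\infty w_r(t)\,\Psi_N(k,t)\,\ud t .
\]
If $k$ is also non-real, we may integrate term by term on $(0,1)$. This gives \eqref{fp} with $A_{N,\tau}$ and $\Psi_N$ in place of $A_\tau$ and $\Psi$.

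By \eqref{type} and \eqref{subexp}, that expression is holomorphic on each of the two sets
\[
\{(k,r)\in\Omega:\ \pm\Im k>0,\ r\notin\Z\}.
\]
They are connected, because $\Omega$ is convex. So the expression equals $F_N$ on both, and also at generic real $k$ by continuity along vertical segments. This is part 3.

\emph{Step 3: the limit.} Let $(k_0,r_0)\in\Omega$. Choose a small generic contour $\mathcal C$ around $k_0$ and a small circle $\mathcal C'$ around $r_0$ that avoids $\Z$. On $\mathcal C\times\mathcal C'$, the sum in \eqref{fp} is dominated by means of \eqref{type}, and the integral by means of \eqref{subexp}. So $F_N$ converges uniformly there. By the maximum principle it converges uniformly near $(k_0,r_0)$. The same domination at a single point gives \eqref{formula}.

\emph{Step 4: positivity.} Let $(k,r)\in\Omega$ be real. Fix $m\ge1$ with $k'=k+\gamma m>\frac12$, and put $n=N-m$. Let $\mathbb E$ refer to the $n$-point ensemble weighted by $|Z(0)|^{2k'}$ and normalized, whose density $\omega$ is given by \eqref{cauchy}. The identity $\sum_j\int\partial_j[(1+x_j^2)(\sum_l x_l)\,\omega]=0$ reads
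\[
\mathbb E\sum x_j^2=2k'\,\mathbb E\Bigl(\sum x_j\Bigr)^2-n .
\]
The right side is $O(N^2)$, by Step 3 for $\Va$ at $(k',2)$. So for some $L\ge1$ independent of $N$, the event
\[
\mathcal G=\Bigl\{\,\Bigl|\sum x_j\Bigr|\le LN,\ \ \sum x_j^2\le L^2N^2\Bigr\}
\]
has probability at least $\frac12$.

Restrict the integral defining $\Ma_N$ or $\Va_N$ to configurations in which $m$ points $x_i$ lie in $[4LN,8LN]$ and the other points $x_j$ satisfy $\mathcal G$. The $\binom Nm$ choices of the $m$ points give disjoint sets. On them $|X|\asymp1$, and for each $i$
\[
\prod_j\frac{|e^{\ci\theta_i}-e^{\ci\theta_j}|}{|1-e^{\ci\theta_j}|}=\Bigl|\cos\frac{\theta_i}2\Bigr|^n\prod_j\Bigl(1-\frac{x_j}{x_i}\Bigr)\gg1,
\]
because $\log(1-u)\ge-u-u^2$ for $|u|\le\frac12$. The integral over the $m$ angles $\theta_i\asymp1/N$ has order $N^{-\rho_m}$. The normalizing constant of the $N$-point ensemble is $\Gamma(1+\gamma N)/\Gamma(1+\gamma)^N$, so replacing $N$ by $n$ in it costs a factor of order $N^{-\gamma m}$. Therefore
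\[
N^{-r}\F_N(2k,r)\gg N^{m-\rho_m-\gamma m}\,M_n(k')\asymp N^{m-\rho_m-\gamma m+k'^2/\gamma}=N^{k^2/\gamma}.\qedhere
\]
\end{proof}

\section{Properties of the Limits}\label{props}

The bound \eqref{type} does not allow us to integrate \eqref{formula} term by term. One re-expansion of the exponential removes this obstacle.

\begin{prop}
Let $s>s_0$, and let $(k,r)\in\Omega$ with $k$ generic and $r\notin\Z$. Then $\Mr(2k,r)=\Sigma(1)$ and $\Va(2k,r)=\Sigma(\frac12)/\cos\frac{\pi r}2$, where
\[
\Sigma(\eta)=\sum_{n\ge0}\frac{(s-\eta)^n}{n!}\Biggl(\sum_\tau A_\tau\,\frac{\Gamma(\sigma_\tau+n-r)}{\Gamma(-r)\,s^{\sigma_\tau+n-r}}\Biggr).
\]
The inner series converge absolutely, and the outer one converges geometrically.
\end{prop}

\begin{proof}
Write $e^{-\eta t}=e^{-st}\sum_n(s-\eta)^nt^n/n!$ in \eqref{formula}. By \eqref{subexp}, the sum over $n$ may be taken outside, and its $n$-th term is $O(n^{O(1)}(s-\eta)^n(s-\varepsilon)^{-n})$. For each $n$, \eqref{type} allows termwise integration against $e^{-st}$. It remains to use $\fp\int_0^\infty t^{z-1}e^{-st}\ud t=\Gamma(z)s^{-z}$.
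\end{proof}

It was conjectured in \cite[Remark 2.8]{ABGS} that, for $\beta=2$ and positive integers $k$, $\Va(2k,r)$ tends to infinity as $r\to2k+1$. According to \cite{BW}, this was known for $k\le4$. It holds in general, with an exact rate.

\begin{prop}
For all $\beta>0$ and $k>-\frac12$,
\[
\lim_{\varepsilon\to0^+}\varepsilon\,\Va(2k,2k+1-\varepsilon)=M(k)\,\frac{\gamma^{2k+1}\,\Gamma(\gamma)\,\Gamma(k+1)^2}{\pi\,\Gamma(2k+1)\,\Gamma(2k+1+\gamma)}>0 .
\]
\end{prop}

\begin{proof}
Let $k$ run over a generic contour in the half-plane $\Re k>-\frac12$, and put $r=2k+1-\varepsilon$. For small $\varepsilon$, $r$ stays away from $\Z$. The only term of \eqref{fp} that is unbounded as $\varepsilon\to0$ has $\tau=(1,\emptyset,\emptyset)$ and $n=0$. It equals
\[
\frac{M(k)\,D_1\,\gamma^{2k+1}}{\varepsilon\,\Gamma(-r)\cos\frac{\pi r}2}.
\]
With the reflection formula, this gives the stated limit uniformly on the contour. Both sides are holomorphic in $k$, so the limit holds inside the contour as well.
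\end{proof}

\paragraph{Remarks.}
\begin{itemize}
\item Let $r$ be an integer with $0\le r<2\Re k+1$. The terms of $\Psi_N$ with $m\ge1$ are $o(t^r)$, so comparing Taylor coefficients in \eqref{winn} gives
\[
\frac{\Mr_N(2k,r)}{M_N(k)}=\sum_{\lambda\vdash r}\frac{r!}{H_\lambda}\,\frac{[\gamma N\up\lambda]\,[(-k)\up\lambda]}{(-2k)\up\lambda},
\]
first for generic $k$ and then by continuity. For $\beta=2$ and integer $k$ this is the main theorem of \cite{De2}. For general $\beta$ compare \cite{Fo,AGS}.
\item The series also gives $\Psi$ at a non-generic $k$. By Cauchy's formula on a generic contour around $k$,
\[
\Psi(k,t)=\sum_\tau\frac1{2\pi\ci}\oint A_\tau(z)\,t^{\sigma_\tau(z)}\frac{\ud z}{z-k},
\]
and each term is a finite sum of residues. For rational $\beta$ the non-generic points are isolated, so each summand of \eqref{Psi} is simply replaced by its constant Laurent coefficient at $k$.
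\item For $\beta=2$,
\[
(2k+1)D_1=-\frac{\Gamma(k+1)^2}{2\cos(\pi k)\,\Gamma(2k+1)^2\,\Gamma(2k+2)} .
\]
This agrees with the first non-analytic coefficient of the Painlev\'e transcendent, found in \cite{BW} by Riemann--Hilbert methods.
\end{itemize}

\section{Further Work}\label{further}

Theorem~\ref{main} concerns the first derivative only. Joint moments of higher derivatives with positive real exponents are known to converge for $\beta=2$ \cite{AGKW}, but our method gives no explicit formula for them, and finding one remains open as far as we know. Proposition~\ref{expansion} holds for $a\ne b$, which is the case relevant to the circular Jacobi ensemble of \cite{AGS,BW2}. We have not carried out the passage to the limit in that setting.

\end{document}
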